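\documentclass[a4paper,12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{lmodern}
\usepackage[margin=2.6cm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\uR}{\underline{R}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\operatorname{id}}

\title{Two curvature identities characterize\\ symplectic geodesic symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}

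\begin{document}

\maketitle

\begin{abstract}
A symplectic connection is of S-type when its local geodesic symmetries are symplectomorphisms. In 2024, P. Bieliavsky and M. Willaert characterized the analytic S-type connections by an infinite sequence of curvature conditions (Q3), (Q5), (Q7), \dots

We prove that, in every dimension, a smooth symplectic connection is of S-type if and only if it satisfies the first two of these conditions. Neither can be omitted in dimension four or more. We also show that (Q3) alone forces the connection to be analytic, and determined near a point by the values of $\omega$, $R$, $\nabla R$ and $\nabla^2R$ at that point.
\end{abstract}

\tableofcontents

\section{Introduction}

\noindent Asking the geodesic symmetries of a connection to preserve a tensor field amounts to a parity condition in normal coordinates, and thus produces infinitely many curvature identities. For a Riemannian metric, the first identity already gives $\nabla R=0$ and implies all the others. For the Riemannian volume, one is led to the D'Atri spaces \cite{DN}, which are described by the sequence of odd Ledger conditions (see \cite{AK}). For the K\"ahler form of an almost Hermitian manifold, Sekigawa and Vanhecke \cite{SV} showed that only locally symmetric Hermitian spaces occur.

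\medskip

\noindent Bieliavsky and Willaert \cite{BW} (see also \cite{W}) considered the question for a symplectic manifold $(M,\omega)$ with a symplectic connection $\nabla$, which they call of \emph{S-type} when its geodesic symmetries preserve $\omega$. Such a connection need not be locally symmetric: they showed that the class contains the Ricci-type connections, as well as the analytic connections on surfaces that are preferred in the sense of \cite{BC}.

Their main theorem is expressed through the operator $\Pi=R(X,-)X$ and its covariant derivatives $\Pi',\Pi'',\dots$ along the geodesic with velocity $X$. With ${}^\top$ the symplectic adjoint and empty sums equal to zero, put
\begin{align*}
Q^r&=(r-1)\Pi^{(r-2)}+\sum_{q=2}^{r-2}\binom{r-1}{q+1}\Pi^{(r-2-q)}Q^q &&(r\geq2),\\
P^r&=(r+2)Q^r+\sum_{q=2}^{(r-1)/2}\binom{r+2}{q+1}(Q^q)^\top Q^{r-q} &&(r\geq 3\text{ odd}).
\end{align*}
Condition (Q$r$) holds at $p$ if $P^r\in\mathfrak{sp}(T_pM,\omega_p)$ for all $X\in T_pM$. When no point is mentioned, it is required everywhere. The theorem of \cite{BW} says that an S-type connection satisfies (Q$r$) for all odd $r\geq3$, and that an \emph{analytic} connection satisfying \emph{all} these conditions is of S-type.

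\medskip

\noindent Our main result removes the analyticity assumption, together with all the conditions but two.

\begin{theorem}\label{thm:main}
Let $(M,\omega,\nabla)$ be a smooth Fedosov manifold of any dimension. The following are equivalent.
\begin{enumerate}[(i)]
\item The connection $\nabla$ is of S-type.
\item Conditions (Q3) and (Q5) hold.
\item For all $p\in M$ and $X,Y\in T_pM$, the operators $\Pi=R(X,-)X$ and $\Pi'=(\nabla_XR)(X,-)X$ satisfy
\begin{equation}\label{eq:two}
\omega(X,\Pi'Y)=0\qquad\text{and}\qquad\omega(X,\Pi\,\Pi'Y)=0 .
\end{equation}
\item For all $p\in M$, on the whole domain of $\exp_p$ one has
\begin{equation}\label{eq:normal}
\exp_p^*\omega=d\vartheta,\qquad\text{where}\qquad
\vartheta_X(Y)=\sum_{k\geq0}\frac{\omega_p\big(X,\Pi(X)^kY\big)}{(2k+2)!}
\end{equation}
and $\Pi(X)=R_p(X,-)X$.
\end{enumerate}
\end{theorem}

\noindent Being of S-type is therefore an algebraic condition on the pair $(R,\nabla R)$, made of one linear and one bilinear equation. Our second theorem shows that this description is sharp, and that analyticity is a consequence of it.

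\begin{theorem}\label{thm:second}\hfill
\begin{enumerate}[(i)]
\item If a smooth Fedosov manifold satisfies (Q3), its normal charts form an analytic atlas in which $\omega$ and $\nabla$ are analytic. Its germ at a point $p$ is determined up to isomorphism by $\omega_p$, $R_p$, $(\nabla R)_p$ and $(\nabla^2R)_p$.
\item In every dimension $2n\geq4$, there is a symplectic connection satisfying (Q3) but not (Q5), and there is one satisfying (Q$r$) for all odd $r\geq5$ but not (Q3).
\item In dimension $2$, a smooth symplectic connection is of S-type if and only if it satisfies (Q3), if and only if it is preferred.
\end{enumerate}
\end{theorem}

\noindent In dimension at least four, the classes of smooth symplectic connections involved are thus arranged as follows:
\[
\left.\begin{array}{r}\text{locally symmetric}\\ \text{Ricci-type}\end{array}\right\}
\ \subset\ \text{S-type}\ =\ \text{(Q3)}\cap\text{(Q5)}\ \subsetneq\ \text{(Q3)}\ \subset\ \text{analytic preferred}.
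\]

\noindent The expansion by Jacobi fields in Subsection \ref{ss:jacobi} is that of \cite{BW}; normal coordinates on Fedosov manifolds were studied earlier in \cite{GRS}. Analyticity and finite determination were known for Ricci-type connections \cite{BCGRS}. Theorem \ref{thm:second}(i) is also a symplectic counterpart of Szab\'o's theorem that D'Atri spaces are analytic \cite{Sz}, and we prove it by adapting the classical prolongation of the Killing tensor equation.

The new step concerns the vectors $(\Pi^\top)^kX$, which we show to be parallel along geodesics for every $k$ as soon as they are for $k=1,2$. For this we differentiate not only in the direction $X$ of the geodesic but also in the direction $\Pi^\top X$. At each stage of an induction, comparing the two derivatives gives an invertible $2\times2$ linear system for the next two obstructions.

\section{Preliminaries}

All data are of class $C^\infty$ and $\dim M=2n$.

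\begin{definition}
A \textbf{Fedosov manifold} $(M,\omega,\nabla)$ consists of a symplectic manifold and a torsion-free connection with $\nabla\omega=0$. Near $p\in M$, the \textbf{geodesic symmetry} $s_p$ is given by $s_p(\exp_pX)=\exp_p(-X)$. The connection is of \textbf{S-type} if, for every $p$, one has $s_p^*\omega=\omega$ near $p$.
\end{definition}

We set $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ and $\uR(X,Y,Z,W)=\omega(R(X,Y)Z,W)$. The latter is symmetric in $Z,W$. The adjoint of an endomorphism $L$ is defined by $\omega(L^\top Y,Z)=\omega(Y,LZ)$, so that $L\in\mathfrak{sp}$ means $L^\top=-L$. The Ricci tensor is $\Ric(X,Z)=\tr R(X,-)Z$, and $\nabla$ is \textbf{preferred} if $(\nabla_X\Ric)(X,X)=0$ for all $X$.

It will be convenient to treat the tangent vector $X$ as a variable.

\begin{definition}
A \textbf{polynomial field} is a finite sum of maps of the form $X\mapsto a(X)=\mathbf a(X,\dots,X)$, $X\in TM$, where $\mathbf a$ is a symmetric tensor field with values in $TM$ (polynomial vector field) or in $\operatorname{End}(TM)$. For $Y$ in the same tangent space as $X$, we put
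\[
(\partial_Ya)(X)=\left.\frac{d}{ds}\right|_{s=0}a(X+sY),\qquad
(\nabla_Ya)(X)=(\nabla_Y\mathbf a)(X,\dots,X).
\]
If $b$ is a polynomial vector field, $\nabla_ba$ is the polynomial field $X\mapsto(\nabla_{b(X)}a)(X)$.
\end{definition}

The argument $X$ will usually be omitted. Each $\nabla_b$ obeys the Leibniz rule and commutes with ${}^\top$. The variable $X$ is itself a polynomial vector field, with $\partial_YX=Y$ and $\nabla_YX=0$. We write
\[
a':=\nabla_Xa .
\]
If $\gamma$ is a geodesic, $a'(\dot\gamma)$ is the covariant derivative of $a(\dot\gamma)$ along $\gamma$. For $a=\Pi$ this agrees with the notation of the introduction.

A polynomial vector field $a$ gives two polynomial fields of endomorphisms, $\partial a:Y\mapsto\partial_Ya$ and $\nabla a:Y\mapsto\nabla_Ya$. Differentiating $(\nabla_{b(X)}\mathbf a)(X,\dots,X)$ with respect to $X$ yields
\begin{equation}\label{eq:chain}
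\partial(\nabla_ba)=\nabla_b(\partial a)+(\nabla a)(\partial b).
\end{equation}
Here and below, juxtaposition of endomorphisms is composition. Finally, we introduce
\[
\xi_k:=(\Pi^\top)^kX,\qquad \xi:=\xi_1,\qquad N:=\Pi+3\Pi^\top,\qquad D:=\nabla_\xi ,
\]
and note that
\begin{equation}\label{eq:invert}
8\Pi=3N^\top-N,\qquad 8\Pi^\top=3N-N^\top .
\end{equation}

\section{Two curvature conditions for an S-type connection}

This section contains the proof of Theorem \ref{thm:main}. We first put (Q3) and (Q5) in a workable form. We then deduce from them that $\xi_k'=0$ for all $k$, which allows us to compute $\omega$ in normal coordinates.

\subsection{Jacobi fields}\label{ss:jacobi}

Fix $p\in M$ and let $\Omega=\exp_p^*\omega$, a closed $2$-form on the star-shaped domain of $\exp_p$. For $X,Y\in T_pM$, let $\gamma(t)=\exp_p(tX)$ and $Z_Y(t)=(\exp_p)_{*tX}(tY)$. This is the Jacobi field along $\gamma$ determined by
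\[
Z_Y''=\Pi Z_Y,\qquad Z_Y(0)=0,\qquad Z_Y'(0)=Y .
\]
As in \cite{BW}, differentiating this equation $r-1$ times gives $Z_Y^{(r+1)}(0)=Q^rY$ by induction on $r\geq2$. The formula also holds for $r=0,1$ if we set $Q^0=\id$ and $Q^1=0$.

Let $\Omega^r$ be the term of the Taylor expansion of $\Omega$ at $0$ whose coefficients are homogeneous of degree $r$. Since $\omega(Z_Y,Z_W)=t^2\,\Omega_{tX}(Y,W)$, the Leibniz rule gives, for odd $r\geq3$,
\begin{equation}\label{eq:taylor}
(r+2)!\,\Omega^r_X(Y,W)=\sum_{q=0}^r\binom{r+2}{q+1}\omega(Q^{r-q}Y,Q^qW)
=\omega\big((P^r+(P^r)^\top)Y,W\big).
\end{equation}

\begin{lemma}\label{lem:radial}
Let $r\geq3$ be odd. Condition (Q$r$) holds at $p$ if and only if $\Omega^r=0$, if and only if $\omega(X,Q^rY)=0$ for all $X,Y\in T_pM$.
\end{lemma}

\begin{proof}
The first equivalence is read off from \eqref{eq:taylor}. Let $E$ be the Euler vector field of $T_pM$. The form $\Omega^r$ is closed because $\Omega$ is, so Cartan's formula gives $(r+2)\Omega^r=d\,\iota_E\Omega^r$. Hence $\Omega^r=0$ if and only if $\iota_E\Omega^r=0$. Now $Z_X=t\dot\gamma$, so $Q^qX=0$ for $q\geq1$, and \eqref{eq:taylor} reduces to $(r+1)!\,\Omega^r_X(X,Y)=\omega(X,Q^rY)$.
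\end{proof}

\begin{proposition}\label{prop:forms}\hfill
\begin{enumerate}[(i)]
\item Condition (Q3) is equivalent to each of the identities
\[
(\Pi')^\top=-\Pi',\qquad \omega(X,\Pi'-)=0,\qquad \xi'=0 .
\]
\item If (Q3) holds, condition (Q5) is equivalent to each of the identities
\[
N\Pi'=\Pi'N^\top,\qquad \omega(X,\Pi\,\Pi'-)=0,\qquad \Pi'\xi=0 .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
We have $Q^3=2\Pi'$, $P^3=10\Pi'$ and $\omega(\xi',Y)=\omega(X,\Pi'Y)$. With Lemma \ref{lem:radial}, this proves (i). Next,
\[
Q^5=4\Pi'''+4\Pi'\Pi+2\Pi\,\Pi',\qquad P^5=7Q^5+70\,\Pi^\top\Pi' .
\]
Under (Q3), differentiating the identities in (i) gives $(\Pi^{(l)})^\top=-\Pi^{(l)}$ and $\omega(X,\Pi^{(l)}-)=0$ for all $l\geq1$. Therefore
\begin{gather*}
P^5+(P^5)^\top=14\,\Pi\,\Pi'+42\,\Pi^\top\Pi'-42\,\Pi'\Pi-14\,\Pi'\Pi^\top=14\,(N\Pi'-\Pi'N^\top),\\
\omega(X,Q^5Y)=2\,\omega(X,\Pi\,\Pi'Y)=-2\,\omega(\Pi'\xi,Y),
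\end{gather*}
and (ii) follows from Lemma \ref{lem:radial}.
\end{proof}

\subsection{Polarization identities}

We now differentiate with respect to the variable $X$.

\begin{lemma}\label{lem:polar}
Let $a$ be a polynomial vector field.
\begin{enumerate}[(i)]
\item With $C_aY:=R(X,Y)a$, one has $\partial(\Pi^\top a)=\Pi^\top\partial a+C_a+2C_a^\top$. In particular $\partial\xi=N$.
\item If $a'=0$, then $\nabla a=-(\partial a)'$.
\item If $a'=0$ and $Da=0$, then $D(\partial a)=(\partial a)'N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply $\partial_Y$ to $\omega(\Pi^\top a,Z)=-\uR(X,Z,X,a)$ and use the first Bianchi identity:
\begin{align*}
\omega\big(\partial_Y(\Pi^\top a)-\Pi^\top\partial_Ya,\,Z\big)
&=-\uR(Y,Z,X,a)-\uR(X,Z,Y,a)\\
&=\uR(X,Y,Z,a)-2\uR(X,Z,Y,a)\\
&=\omega(C_aY,Z)-2\,\omega(C_aZ,Y)\\
&=\omega\big((C_a+2C_a^\top)Y,Z\big).
\end{align*}
For $a=X$ we have $\partial a=\id$ and $C_a=\Pi$, whence $\partial\xi=N$. Statement (ii) is \eqref{eq:chain} with $b=X$. For $b=\xi$, equation \eqref{eq:chain} reads $0=D(\partial a)+(\nabla a)N$, which together with (ii) gives (iii).
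\end{proof}

\begin{lemma}\label{lem:K}
Assume (Q3). Then $\nabla\xi=-N'=2\Pi'$, and $K:=\partial\xi_2$ is given by
\begin{equation}\label{eq:K}
\begin{split}
K&=\Pi^2+10\,\Pi^\top\Pi+5(\Pi^\top)^2-2\Pi'',\\
K^\top&=5\,\Pi^2+10\,\Pi^\top\Pi+(\Pi^\top)^2+2\Pi''.
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
The first claim follows from $\xi'=0$, Lemma \ref{lem:polar}(ii) and $(\Pi')^\top=-\Pi'$. The Ricci identity for the tensor field defining $\xi$ reads
\[
\nabla^2_{U,Y}\xi-\nabla^2_{Y,U}\xi=R(U,Y)\xi-\partial_{R(U,Y)X}\,\xi .
\]
Take $U=X$. Then $\nabla^2_{X,Y}\xi=(\nabla\xi)'Y=2\Pi''Y$ and $\nabla^2_{Y,X}\xi=\nabla_Y(\xi')=0$, while the right-hand side is $C_\xi Y-N\Pi Y$. Thus
\[
C_\xi=N\Pi+2\Pi'',\qquad C_\xi^\top=\Pi^\top N^\top-2\Pi''.
\]
By Lemma \ref{lem:polar}(i), $K=\Pi^\top N+N\Pi+2\Pi^\top N^\top-2\Pi''$. Substituting $N=\Pi+3\Pi^\top$ gives \eqref{eq:K}.
\end{proof}

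\subsection{The recursion}

Throughout this subsection we assume (Q3) and (Q5).

\begin{definition}
A polynomial vector field $b$ is \textbf{admissible} if
\[
b'=0,\qquad Db=0,\qquad \Pi'b=0 .
\]
Its \textbf{obstruction} is the polynomial vector field $\lambda(b):=\Pi'\Pi\, b$.
\end{definition}

Since $\Pi X=0=\Pi'X$, the field $X$ is admissible and $\lambda(X)=0$. The field $\xi$ is admissible too: $\xi'=0$ and $\Pi'\xi=0$ by Proposition \ref{prop:forms}, and $D\xi=(\nabla\xi)\xi=2\Pi'\xi=0$ by Lemma \ref{lem:K}. Applying Lemma \ref{lem:polar}(iii) to $\xi$ and taking adjoints, we get
\begin{equation}\label{eq:DN}
DN=-2\,\Pi'N,\qquad DN^\top=2\,N^\top\Pi' .
\end{equation}

\begin{lemma}\label{lem:rules}
If $b$ is admissible, then $\Pi''b=0$ and
\begin{align}
(\Pi b)'&=0, & (\Pi^\top b)'&=0,\label{eq:r1}\\
\Pi'\Pi\, b&=\lambda(b), & \Pi'\Pi^\top b&=-3\lambda(b),\label{eq:r2}\\
D(\Pi b)&=-2\lambda(b), & D(\Pi^\top b)&=6\lambda(b).\label{eq:r3}
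\end{align}
Moreover
\begin{equation}\label{eq:r4}
K'b=6\lambda(b).
\end{equation}
In particular, $\Pi b$ and $\Pi^\top b$ are admissible when $\lambda(b)=0$.
\end{lemma}

\begin{proof}
We have $\Pi''b=(\Pi'b)'=0$, and \eqref{eq:r1} follows from $(\Pi b)'=\Pi'b=-(\Pi^\top b)'$. By Proposition \ref{prop:forms}(ii),
\[
\Pi'(3\Pi+\Pi^\top)b=\Pi'N^\top b=N\Pi'b=0,
\]
which is \eqref{eq:r2}. Hence $\Pi'Nb=-8\lambda(b)$, and \eqref{eq:DN} gives $D(Nb)=16\lambda(b)$ and $D(N^\top b)=0$. In view of \eqref{eq:invert}, this is \eqref{eq:r3}. Finally, \eqref{eq:K} gives $Kb=\Pi(\Pi b)+10\,\Pi^\top(\Pi b)+5\,\Pi^\top(\Pi^\top b)$, so by \eqref{eq:r1} and \eqref{eq:r2}
\[
K'b=(Kb)'=\Pi'\Pi\, b-10\,\Pi'\Pi\, b-5\,\Pi'\Pi^\top b=(1-10+15)\lambda(b).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:DK}
One has $DK=K'N$ and $DK^\top=N^\top(K^\top)'$.
\end{lemma}

\begin{proof}
As $\xi$ is admissible, \eqref{eq:r1} and \eqref{eq:r3} give $\xi_2'=0$ and $D\xi_2=6\lambda(\xi)$. On the other hand, by Lemma \ref{lem:polar}(ii) and \eqref{eq:r4},
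\[
D\xi_2=(\nabla\xi_2)\xi=-K'\xi=-6\lambda(\xi).
\]
So $D\xi_2=0$. Lemma \ref{lem:polar}(iii), applied to $\xi_2$, gives the first identity, and the second is its adjoint.
\end{proof}

These two identities are enough to eliminate all further obstructions.

\begin{proposition}\label{prop:recursion}
If $a$ is admissible with zero obstruction, then so are $\Pi a$ and $\Pi^\top a$. Consequently $\xi_k'=0$ for every $k\geq0$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:rules}, the fields $b=\Pi a$ and $c=\Pi^\top a$ are admissible, and $\Pi''a=0$. Equation \eqref{eq:K} then gives
\[
K^\top a=5\,\Pi b+10\,\Pi^\top b+\Pi^\top c,\qquad
Ka=\Pi b+10\,\Pi^\top b+5\,\Pi^\top c .
\]
From \eqref{eq:r1} we obtain $(K^\top a)'=0$, and from \eqref{eq:r3}
\[
D(K^\top a)=50\lambda(b)+6\lambda(c),\qquad D(Ka)=58\lambda(b)+30\lambda(c).
\]
We compute the same derivatives with Lemma \ref{lem:DK}, using $a'=Da=0$ and \eqref{eq:r4}:
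\begin{align*}
D(K^\top a)&=N^\top(K^\top a)'=0,\\
D(Ka)&=K'Na=K'b+3K'c=6\lambda(b)+18\lambda(c).
\end{align*}
Comparing the results, we find
\[
50\lambda(b)+6\lambda(c)=0,\qquad 52\lambda(b)+12\lambda(c)=0 .
\]
The determinant is $288$, so $\lambda(b)=\lambda(c)=0$. By induction from $a=X$, every $\xi_k$ is admissible.
\end{proof}

\subsection{The main result}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The implication (i)$\Rightarrow$(ii) is due to \cite{BW}: if $\Omega$ is invariant under $-\id$ near $0$, then $\Omega^r=0$ for odd $r$, and Lemma \ref{lem:radial} applies. The equivalence of (ii) and (iii) is contained in Proposition \ref{prop:forms}.

Assume (ii). Fix $X$ in the domain of $\exp_p$ and $Y\in T_pM$. With the notation of Subsection \ref{ss:jacobi}, define
\[
f_k(t)=\omega\big(\xi_k(\dot\gamma(t)),Z_Y(t)\big),\qquad 0\leq t\leq1 .
\]
By Proposition \ref{prop:recursion}, each $\xi_k(\dot\gamma)$ is parallel along $\gamma$. The Jacobi equation therefore gives
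\begin{equation}\label{eq:fk}
f_k''=\omega(\xi_k,\Pi Z_Y)=f_{k+1},\qquad f_k(0)=0,\qquad f_k'(0)=\omega_p\big(X,\Pi(X)^kY\big).
\end{equation}
By the Cayley--Hamilton theorem, there are real numbers $c_0,\dots,c_{2n-1}$ such that $\xi_{2n}(\dot\gamma)=\sum_{k<2n}c_k\,\xi_k(\dot\gamma)$ at $t=0$. Both sides are parallel, so the relation holds for all $t$. Hence $(f_0,\dots,f_{2n-1})$ solves a linear differential system with constant coefficients. In particular $f_0$ is the restriction of an entire function, and \eqref{eq:fk} identifies its Taylor series:
\[
f_0(t)=\sum_{k\geq0}\frac{t^{2k+1}}{(2k+1)!}\,\omega_p\big(X,\Pi(X)^kY\big).
\]
On the other hand, $f_0(t)=\Omega_{tX}(X,tY)$. The homotopy formula of the Poincar\'e lemma gives $\Omega=d\vartheta$ with $\vartheta_X(Y)=\int_0^1f_0(t)\,dt$, and this is (iv).

Finally, assume (iv). Since $\Pi(-X)=\Pi(X)$, we have $\vartheta_{-X}(-Y)=\vartheta_X(Y)$. So $\vartheta$ and $d\vartheta$ are invariant under $-\id$, which proves (i).
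\end{proof}

\begin{remark}
Formula \eqref{eq:normal} is the one valid on a symplectic symmetric space, where $\Pi$ is parallel along geodesics. On any S-type manifold, the expression of $\omega$ in normal coordinates at $p$ thus depends on $\omega_p$ and $R_p$ only.
\end{remark}

\section{Analyticity of connections satisfying (Q3)}

The identity $\xi'=0$ is the Killing equation for a vector-valued symmetric $3$-tensor. Prolonging it closes the system of equations satisfied by the curvature.

\begin{lemma}\label{lem:prolong}
There is a bilinear map $\beta$, depending only on $n$, such that on every Fedosov manifold satisfying (Q3) one has $\nabla^3R=\beta(R,\nabla R)$ in every symplectic frame.
\end{lemma}

\begin{proof}
The field $\xi$ determines $\Pi$ through $N=\partial\xi$ and \eqref{eq:invert}. In turn $\Pi$ determines $R$, since the first Bianchi identity gives $3R(Y,Z)X=(\partial_Y\Pi)Z-(\partial_Z\Pi)Y$. These linear relations involve only $\omega$, so they commute with covariant differentiation. It is therefore enough to prove the statement for
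\[
\Theta(U_1,U_2,U_3,U_4;X):=\omega\big((\nabla^3_{U_1,U_2,U_3}\xi)(X),U_4\big)
\]
in place of $\nabla^3R$.

Let $\mathcal T$ be the space of functions on $(\mathbb R^{2n})^5$ that are linear in each $U_i$, homogeneous cubic in $X$, symmetric in $U_3,U_4$, and zero when $U_3=X$. The endomorphism $\nabla\xi=2\Pi'$ lies in $\mathfrak{sp}$ and annihilates $X$. Differentiating these two facts twice shows that $\Theta\in\mathcal T$ in any symplectic frame.

Let $\delta$ be the linear map sending an element of $\mathcal T$ to its two skew-symmetrizations, in $(U_1,U_2)$ and in $(U_2,U_3)$. By the Ricci identity for $\nabla\xi$ and the covariant derivative of the Ricci identity for $\xi$, the value $\delta\Theta$ is a universal bilinear expression in $R$ and $\nabla R$. It remains to see that $\delta$ is injective, for we can then apply a fixed left inverse of $\delta$.

An element $T\in\ker\delta$ is symmetric in $U_1,\dots,U_4$. It is thus determined by the polynomial $F(U,X)=T(U,U,U,U;X)$ of bidegree $(4,3)$, which is annihilated by $e=\sum X^i\,\partial/\partial U^i$. Together with $f=\sum U^i\,\partial/\partial X^i$ and $h=[e,f]=\deg_X-\deg_U$, the operator $e$ defines a representation of $\mathfrak{sl}_2$ on the homogeneous polynomials of degree $7$. In a finite-dimensional representation, a nonzero weight vector annihilated by $e$ has nonnegative weight. As $hF=-F$, we conclude that $F=0$.
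\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:second}(i)]
Choose a symplectic frame at $p$, identify $T_pM$ with $\mathbb R^{2n}$, and extend the frame to a normal neighborhood by parallel transport along radial geodesics. Let $\theta$ be the dual coframe and $\varpi$ the connection matrix, both read in normal coordinates. Let $\kappa(X)$ collect the components of $R$, $\nabla R$ and $\nabla^2R$ at $\exp_pX$. By Lemma \ref{lem:prolong},
\[
\frac{d}{dt}\kappa(tX)=\Phi\big(X,\kappa(tX)\big)
\]
for a polynomial map $\Phi$ depending only on $n$. By Cartan's structure equations, $z(t)=\theta_{tX}(tY)$ and $w(t)=\varpi_{tX}(tY)$ satisfy
\[
\frac{dz}{dt}=Y+wX,\qquad \frac{dw}{dt}=R_{tX}(X,z),\qquad z(0)=0,\quad w(0)=0,
\]
where $R_{tX}$ is the first component of $\kappa(tX)$. Altogether this is a polynomial differential system with parameters $X,Y$. Its solution at $t=1$ is analytic in the parameters and is determined by $\kappa(0)$. So $\theta$ and $\varpi$, and hence $\omega$ and $\nabla$, are analytic in normal coordinates and determined by $\kappa(0)$.

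If a point $q$ lies in two normal charts, the connection is analytic in both, so $\exp_q$ is an analytic local diffeomorphism near $0$ when read in either. The transition map is therefore analytic near $q$.
\end{proof}

\section{Connections satisfying only one of the two conditions}

Equip $\mathbb R^4$ with $\omega=dx_1\wedge dy_1+dx_2\wedge dy_2$. Given smooth functions $\phi,\psi$, define a torsion-free connection by
\begin{equation}\label{eq:example}
\nabla_{\partial_{x_1}}\partial_{x_1}=-\phi\,\partial_{y_1}-\psi\,\partial_{y_2},\qquad
\nabla_{\partial_{x_1}}\partial_{x_2}=\nabla_{\partial_{x_2}}\partial_{x_1}=-\psi\,\partial_{y_1},
\end{equation}
all other covariant derivatives of coordinate fields being zero. On coordinate fields, $\omega(\nabla_YZ,W)$ is totally symmetric, so $\nabla\omega=0$. The fields $\partial_{y_i}$ and the forms $dx_i$ are parallel. Since $\nabla dy_2=\psi\,dx_1\otimes dx_1$, the form $dy_2\wedge dx_1$ is parallel as well. The terms of the curvature that are quadratic in the Christoffel symbols vanish, which leaves
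\begin{equation}\label{eq:exR}
\begin{split}
\uR={}&(d\phi\wedge dx_1+d\psi\wedge dx_2)\otimes dx_1\otimes dx_1\\
&+(d\psi\wedge dx_1)\otimes(dx_1\otimes dx_2+dx_2\otimes dx_1).
\end{split}
\end{equation}
Below we write $\sigma=dx_1\wedge dx_2$, $u=dx_1(X)$ and $v=dx_2(X)$.

\begin{proposition}\label{prop:ex1}
For $\phi=y_2-x_2^2$ and $\psi=2x_1x_2$, the connection \eqref{eq:example} satisfies (Q3), while (Q5) fails at every point.
\end{proposition}

\begin{proof}
Formula \eqref{eq:exR} becomes
\[
\uR=(dy_2\wedge dx_1+4x_2\,\sigma)\otimes dx_1\otimes dx_1-2x_1\,\sigma\otimes(dx_1\otimes dx_2+dx_2\otimes dx_1).
\]
All the forms appearing here are parallel, so
\[
\nabla_X\uR=\sigma\otimes\big(4v\,dx_1\otimes dx_1-2u\,(dx_1\otimes dx_2+dx_2\otimes dx_1)\big).
\]
Consequently
\[
\omega(\Pi'Y,Z)=(\nabla_X\uR)(X,Y,X,Z)=-2u\,\sigma(X,Y)\,\sigma(X,Z).
\]
This is symmetric in $Y,Z$, so (Q3) holds. From $dx_i(\xi)=\omega(\xi,\partial_{y_i})=-\uR(X,\partial_{y_i},X,X)$ we get $dx_1(\xi)=0$ and $dx_2(\xi)=u^3$. Hence $\sigma(X,\xi)=u^4$ and
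\[
\omega(X,Q^5Z)=-2\,\omega(\Pi'\xi,Z)=4u^5\,\sigma(X,Z).
\]
This does not vanish identically on any tangent space, and Lemma \ref{lem:radial} concludes.
\end{proof}

\begin{proposition}\label{prop:ex2}
Let $\psi=0$ and let $\phi$ depend only on $x_2$. For odd $r\geq3$, the connection \eqref{eq:example} satisfies (Q$r$) at a point if and only if $d^{r-1}\phi/dx_2^{r-1}$ vanishes there.
\end{proposition}

\begin{proof}
Now $\omega(\Pi Y,Z)=-\frac{d\phi}{dx_2}\,u\,\sigma(X,Y)\,dx_1(Z)$. Each $\Pi^{(l)}$ takes its values in the span of the $\partial_{y_i}$ and annihilates this span. All products in the definition of $Q^r$ therefore vanish, and
\[
\omega(X,Q^rY)=(r-1)\,\omega(X,\Pi^{(r-2)}Y)=(r-1)\,\frac{d^{r-1}\phi}{dx_2^{r-1}}\,u^2v^{r-2}\,\sigma(X,Y).
\]
The claim follows from Lemma \ref{lem:radial}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:second}(ii)]
In dimension four, use Proposition \ref{prop:ex1}, and Proposition \ref{prop:ex2} with $\phi=x_2^2$. In higher dimension, take the product with the flat space $\mathbb R^{2n-4}$, which extends each $P^r$ by zero.
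\end{proof}

\begin{remark}
In Theorem \ref{thm:main} it is essential that the two conditions hold on an open set. For odd $m\geq3$ and $\phi=x_2^{m-1}$, Proposition \ref{prop:ex2} gives a connection satisfying at the origin every condition except (Q$m$). So no finite set of the conditions, imposed at a single point $p$, ensures that $s_p$ is symplectic.
\end{remark}

\section{Symplectic surfaces and Ricci-type connections}

Since $\Pi'X=0$, the identity $\Pi'\xi=0$ is automatic whenever $\xi$ is proportional to $X$. This accounts for both families of non-symmetric examples found in \cite{BW}.

\begin{proof}[Proof of Theorem \ref{thm:second}(iii)]
Every endomorphism $L$ of a symplectic plane satisfies $L+L^\top=(\tr L)\id$. As $\Pi X=0$ and $\tr\Pi=\Ric(X,X)$, we obtain
\[
\xi=\Ric(X,X)\,X,\qquad \xi'=(\nabla_X\Ric)(X,X)\,X,\qquad \Pi'\xi=0 .
\]
By Proposition \ref{prop:forms}, (Q3) holds exactly when $\nabla$ is preferred, and it then implies (Q5). Theorem \ref{thm:main} concludes.
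\end{proof}

\begin{remark}
A Ricci-type connection in dimension $2n\geq4$ is preferred, and it satisfies
\[
2(n+1)\,\Pi Y=3\,\omega(X,Y)\rho X-\Ric(X,Y)X+\Ric(X,X)Y,
\]
where $\Ric=\omega(-,\rho-)$; see \cite{BCGRS,BW}. It follows that $\xi=\frac{2}{n+1}\Ric(X,X)X$, so $\xi'=0$ and $\Pi'\xi=0$. Theorem \ref{thm:main} thus recovers the result of \cite{BW} that Ricci-type connections are of S-type.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AK} T. Arias-Marco and O. Kowalski, \emph{Classification of 4-dimensional homogeneous D'Atri spaces}, Czechoslovak Math. J. \textbf{58} (2008), 203--239.

\bibitem{BCGRS} P. Bieliavsky, M. Cahen, S. Gutt, J. Rawnsley and L. Schwachh\"ofer, \emph{Symplectic connections}, Int. J. Geom. Methods Mod. Phys. \textbf{3} (2006), 375--420.

\bibitem{BW} P. Bieliavsky and M. Willaert, \emph{Symplectic structures preserved by geodesic symmetries}, arXiv:2411.05702 (2024).

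\bibitem{BC} F. Bourgeois and M. Cahen, \emph{A variational principle for symplectic connections}, J. Geom. Phys. \textbf{30} (1999), 233--265.

\bibitem{DN} J. E. D'Atri and H. K. Nickerson, \emph{Divergence-preserving geodesic symmetries}, J. Differential Geom. \textbf{3} (1969), 467--476.

\bibitem{GRS} I. Gelfand, V. Retakh and M. Shubin, \emph{Fedosov manifolds}, Adv. Math. \textbf{136} (1998), 104--140.

\bibitem{SV} K. Sekigawa and L. Vanhecke, \emph{Symplectic geodesic symmetries on K\"ahler manifolds}, Quart. J. Math. Oxford \textbf{37} (1986), 95--103.

\bibitem{Sz} Z. I. Szab\'o, \emph{Spectral theory for operator families on Riemannian manifolds}, Proc. Sympos. Pure Math. \textbf{54}, Part 3 (1993), 615--665.

\bibitem{W} M. Willaert, \emph{Symplectic structures preserved by geodesic symmetries}, Master's thesis, UCLouvain, 2024.

\end{thebibliography}

\end{document}
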